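\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\uk}{\mathcal O_K^*}
\newcommand{\uf}{\mathcal O_F^*}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Extr}{Extr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Equilibrium states and rigidity for the action of units]
{Equilibrium states and rigidity for the action of units of a number field:
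a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laca and Warren described the extremal low-temperature equilibrium states of
the Toeplitz algebra of a number field by means of ergodic measures for the
action of the units on a torus. For a non-CM field of unit rank at least two,
they showed that every such measure other than Haar measure has zero entropy,
and that these are exactly the fields for which infinite invariant sets are
dense. Their proofs invoke theorems of Neshveyev, of Einsiedler and
Lindenstrauss, and of Berend. We give short proofs that use none of the three.
The parametrization comes from the Cauchy--Schwarz inequality. Both rigidity
statements come from one elementary fact: at each archimedean place, the
closure of the unit group carries a sequence of probability measures whose
Fourier transforms tend to zero away from the origin.
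\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, with ring of integers $\ok$ and unit group $\uk$. The
regular representation of the monoid $\ok\rtimes(\ok\setminus\{0\})$ generates
a C*-algebra $\mathfrak T[\ok]$, on which the absolute norm defines a time
evolution. Write $\mathcal K_\beta$ for its simplex of KMS$_\beta$ states, and
choose an integral ideal $J_\gamma$ in each ideal class $\gamma$. Cuntz,
Deninger and Laca \cite[Theorem 7.3]{CDL} constructed, for each $\beta>2$, an
affine bijection from the tracial states of the finite direct sum
$\bigoplus_\gamma C^*(J_\gamma\rtimes\uk)$ onto $\mathcal K_\beta$.

Starting from this bijection, Laca and Warren \cite{LW} classified the extremal
points of $\mathcal K_\beta$ up to the generalized Furstenberg conjecture.
Their classification has two parts. The first, \cite[Theorem 2.2]{LW}, says
that an extremal trace of $C^*(J\rtimes\uk)$ amounts to an ergodic measure on
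the torus $\hat J$ and a character of its isotropy group. The second,
\cite[Theorem 4.11]{LW}, concerns unit rank at least $2$. It says that ergodic
measures other than Haar measure and those on finite orbits do exist if $K$ is
a CM field, and can only have zero entropy if it is not. There is also a
topological companion, \cite[Theorem 4.3]{LW}, which identifies the fields for
which every infinite invariant subset of $\hat J$ is dense. These statements
are deduced, respectively, from general theorems of Neshveyev
\cite[Corollary 2.4]{Nes}, Einsiedler and Lindenstrauss
\cite[Theorem 1.1]{EL}, and Berend \cite[Theorem 2.1]{Ber}, which carry most of
the difficulty.

Here we prove all three statements directly and in full. The bijection of
\cite{CDL} is part of the formulation of the classification, and we use it only
to pass from traces to KMS states. The other tools are from textbooks, chiefly
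Dirichlet's unit theorem, equidistribution of irrational rotations,
disintegration of measures, Poincar\'e recurrence, and the chain rule for
information. We do exploit the fact that the whole unit group acts, so we do
not recover the theorems of \cite{Ber,EL} for general groups of automorphisms.

Section \ref{sec:traces} treats the parametrization of extremal traces,
Theorem \ref{thm:traces}. Neshveyev's proof first disintegrates an arbitrary
trace into a measurable field of states. This step can be skipped, because over
an ergodic measure a trace splits as a product.

In Section \ref{sec:units} we prove the fact mentioned in the abstract,
Proposition \ref{prop:key}. The geometry behind it is known: units can be used
to approximate long segments in an eigenspace and to turn them into general
position. It underlies the closest earlier work, Z.~Wang's effective treatment
\cite{Wang} of the same actions, which builds on \cite{Ber} and on the Fourier
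method of Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}; see
\cite{BJ} for a recent development of that method on the circle. Since we ask
for no rates, we can pass to the closure of the unit group, and the
quantitative estimates of \cite{Wang} give way to one Taylor expansion.

Section \ref{sec:entropy} completes the classification,
Theorem \ref{thm:class}. Positive entropy rigidity on tori goes back to Katok
and Spatzier \cite{KS}. Their method, for which see also \cite{KK,Brown},
constructs an equivariant family of measures on the leaves of a foliation and
proves that they are translation invariant, using a suspension of the action
and the Pinsker partition. None of this is needed here. We slice the measure in
one fundamental domain, and Proposition \ref{prop:key} shows that a single
nonzero Fourier coefficient forces the slices to have atoms. Bounding Fourier
coefficients through conditional measures is an idea of Host \cite{Host}, also
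used by Lindenstrauss and Schmidt \cite{LS} and by Hochman \cite{Hoch}. Our
contribution is its reduction, for units, to the argument of Wiener's lemma.

Finally, in Section \ref{sec:closed} we combine Proposition \ref{prop:key} with
an intersection argument of Boshernitzan \cite{Bosh} to obtain the topological
statement, Theorem \ref{thm:ID}. This section is independent of
Section \ref{sec:entropy}.

\section{From traces to measures and characters}\label{sec:traces}

Throughout, $J$ is a nonzero ideal of $\ok$. We write its dual group $\hat J$
additively, and let the units act on it by
$\langle j,u\cdot x\rangle=\langle uj,x\rangle$. Measures are Borel probability
measures, \emph{ergodic} means invariant and ergodic for $\uk$ unless another
group is named, and $\hat\mu(j)=\int\langle j,x\rangle\,d\mu(x)$.

The algebra $A=C^*(J\rtimes\uk)$ is generated by unitaries $\delta_j$, $j\in J$,
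and $\nu_u$, $u\in\uk$. Identifying $\delta_j$ with the function
$\langle j,\cdot\rangle$, we regard $C(\hat J)$ as a subalgebra of $A$, and then
$\nu_uf\nu_u^*=f\circ u$. A tracial state $\tau$ of $A$ therefore restricts to
an invariant measure $\mu_\tau$, the unique measure with
$\hat\mu_\tau(j)=\tau(\delta_j)$ for all $j$.

Let $\mu$ be ergodic. Since $\uk$ is abelian, the closed set
$\Fix(u)=\{x:u\cdot x=x\}$ is invariant, so it has measure $0$ or $1$.
Discarding countably many null sets, we see, as in \cite{Nes}, that
\[
H_\mu=\{u\in\uk:\mu(\Fix(u))=1\}
\]
is the isotropy group of $\mu$-almost every point.

\begin{theorem}[{\cite[Theorem 2.2]{LW}}]\label{thm:traces}
If $\tau$ is an extremal tracial state of $C^*(J\rtimes\uk)$, then $\mu_\tau$ is
ergodic and $\chi_\tau(h)=\tau(\nu_h)$ is a character of $H_{\mu_\tau}$. The map
$\tau\mapsto(\mu_\tau,\chi_\tau)$ is a bijection from the extremal tracial
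states onto the pairs $(\mu,\chi)$ with $\mu$ ergodic and
$\chi\in\widehat{H}_\mu$. Its inverse is given by
\[
\tau_{(\mu,\chi)}(\delta_j\nu_u)=
\begin{cases}
\chi(u)\,\hat\mu(j)&\text{if }u\in H_\mu,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The proof uses the conditional expectation determined by a trace. This is a
standard device; for its use with general crossed products see \cite{Ursu}, and
for related extremality arguments see \cite[Section 5]{CT}.

\begin{proof}
Let $\tau$ be a tracial state and put $\mu=\mu_\tau$. By Cauchy--Schwarz,
$|\tau(fa)|\le\|f\|_{L^2(\mu)}\|a\|$ for $f\in C(\hat J)$ and $a\in A$. Hence
there is a unique $E(a)\in L^2(\mu)$ with
\[
\tau(fa)=\int fE(a)\,d\mu\qquad\text{for all }f\in C(\hat J).
\]
The map $E$ is linear and unital. It is positive because
$\tau(fa)=\tau(f^{1/2}af^{1/2})$ for $f\ge0$, and the trace property gives
\begin{equation}\label{eq:E}
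E(fa)=fE(a)=E(af),\qquad E(\nu_ua\nu_u^*)=E(a)\circ u.
\end{equation}
If $B$ is an invariant Borel set, the positive functional
$\tau_B(a)=\int_BE(a)\,d\mu$ is invariant under conjugation by every $\delta_j$
and $\nu_u$, so it is a trace. It restricts to $\mu|_B$, and
$\tau=\tau_B+\tau_{\hat J\setminus B}$. So $\tau$ is not extremal if
$0<\mu(B)<1$. Thus extremal traces have ergodic measures.

Now fix an ergodic $\mu$, put $H=H_\mu$, and let $\mathcal T_\mu$ be the set of
tracial states with measure $\mu$. Let $\tau\in\mathcal T_\mu$. As $\uk$ is
abelian, \eqref{eq:E} shows that $E(\nu_u)$ is an invariant function. It is
therefore the constant $\tau(\nu_u)$, and
\begin{equation}\label{eq:product}
\tau(\delta_j\nu_u)=\hat\mu(j)\,\tau(\nu_u).
\end{equation}
Applying $E$ to $\nu_u\delta_j=\delta_{uj}\nu_u$ gives
$\tau(\nu_u)\langle j,x\rangle=\tau(\nu_u)\langle j,u\cdot x\rangle$ for all $j$
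and almost all $x$. Hence $\tau(\nu_u)=0$ unless $u\in H$. It follows that
restriction to $C^*(H)$ is injective on $\mathcal T_\mu$.

Every state $\varphi$ of $C^*(H)$ is such a restriction. Indeed, almost every
$x$ is fixed by $H$, and then $(j,h)\mapsto\langle j,x\rangle$ is a homomorphism
on $J\rtimes H$. So $(j,h)\mapsto\langle j,x\rangle\varphi(\nu_h)$ is positive
definite and invariant under conjugation by $J$. Its integral
$\hat\mu(j)\varphi(\nu_h)$ has the same two properties, and is also invariant
under conjugation by $\uk$. Extend it by zero off the normal subgroup
$J\rtimes H$. The extension is conjugation invariant, and it is positive
definite because its Gram matrices are block diagonal along cosets. It thus
defines the required element of $\mathcal T_\mu$.

So restriction is an affine bijection from $\mathcal T_\mu$ onto the state space
of $C^*(H)=C(\hat H)$, whose extreme points are the characters of $H$. Since
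$\mu$ is extreme among invariant measures, $\mathcal T_\mu$ is a face of the set
of tracial states. Its extreme points are therefore exactly the extremal traces
with measure $\mu$, and \eqref{eq:product} gives the stated formula.
\end{proof}

\section{The units at one archimedean place}\label{sec:units}

Let $\Sigma$ consist of one embedding $\sigma:K\to K_\sigma$ for each
archimedean place, where $K_\sigma$ is $\R$ or $\C$. Give
$V=\prod_{\sigma\in\Sigma}K_\sigma$ the maximum norm, regard each $K_\sigma$ as
a subspace of $V$, and let the units act by $(uv)_\sigma=\sigma(u)v_\sigma$.
For $\zeta\in\C$ put $e(\zeta)=\exp(2\pi i\re\zeta)$. Since $J$ embeds in $V$ as
a lattice, the formula
\[
\langle j,q(v)\rangle=e\Big(\sum_{\sigma\in\Sigma}\sigma(j)v_\sigma\Big)
\]
defines an equivariant surjective homomorphism $q:V\to\hat J$ whose kernel
$\Lambda$ is a lattice. We give $\hat J=V/\Lambda$ the quotient metric. For
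$u\ne1$ the group $\Fix(u)$ is finite, being dual to $J/(u-1)J$.

By Dirichlet's theorem, the map $u\mapsto(\log|\sigma(u)|)_\sigma$ has finite
kernel and takes $\uk$ onto a lattice in the hyperplane
$\sum_\sigma[K_\sigma:\R]\,t_\sigma=0$. In particular $\rank\uk=|\Sigma|-1$. A
lattice meets every nonempty open cone. So if $\rank\uk\ge1$ and
$\sigma\in\Sigma$, every finite-index subgroup of $\uk$ contains a \emph{Pisot
unit at $\sigma$}, by which we mean a unit $\eps$ with
\[
|\sigma(\eps)|>1>|\sigma'(\eps)|\qquad
\text{for all }\sigma'\in\Sigma\setminus\{\sigma\}.
\]

The field $K$ is \emph{CM} if it has no real place and has degree $2$ over a
totally real subfield. The next proposition is the source of both rigidity
statements.

\begin{proposition}\label{prop:key}
Suppose $K$ is not CM and $\rank\uk\ge2$. Let $\Gamma\le\uk$ have finite index,
let $\sigma\in\Sigma$, and let $D$ be the closure of $\sigma(\Gamma)$ in
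$K_\sigma^\times$. Then there are probability measures $m_N$ on $D$ such that
\[
\lim_{N\to\infty}\int e(\xi y)\,dm_N(\xi)=0\qquad
\text{for every }y\in K_\sigma\setminus\{0\}.
\]
\end{proposition}

We first extract what is needed from the two hypotheses. The characterization
of CM fields by unit ranks that appears in the proof is classical \cite{Rem}.

\begin{lemma}\label{lem:zw}
In the situation of Proposition \ref{prop:key}:
\begin{enumerate}
\item there is a nonzero $z\in K_\sigma$ with $\exp(tz)\in D$ for all $t\in\R$;
\item there is $w\in D$ with $|w|>1$ such that, if $K_\sigma=\C$, then $w/|w|$ is
not a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A discrete subgroup of $K_\sigma^\times$ has rank at most $1$, because
$\log|\cdot|$ is a proper homomorphism to $\R$. So $D$ is not discrete. Then
$\exp^{-1}(D)$ is a closed nondiscrete subgroup of the real vector space
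$K_\sigma$, and hence contains a line.

(2) Let $\eps\in\Gamma$ be a Pisot unit at $\sigma$. We can take $w=\sigma(\eps)$
unless $K_\sigma=\C$ and a positive power of $\eps$ lies in the proper subfield
$F=\sigma^{-1}(\R)$, so assume this is the case. If $F$ and $K$ had the same
unit rank, each archimedean place of $F$ would have just one place of $K$ above
it, of local degree $[K:F]\ge2$. All these local extensions would be $\C/\R$,
and $K$ would be CM. Hence $\rank\uf<\rank\Gamma$, and some $u\in\Gamma$ has no
positive power in $F$. The same is then true of $u\eps^k$, and we take
$w=\sigma(u\eps^k)$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $z$ and $w$ from Lemma \ref{lem:zw} and put $\theta=w/|w|$. The arcs
\[
c_n(t)=w^n\exp\big(tnz/|w|^n\big)=w^n+tn\theta^nz+O\big(n^2/|w|^n\big),
\qquad 0\le t\le1,
\]
lie in $D$. Let $m_N$ be the average, over $1\le n\le N$, of the images of
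Lebesgue measure under $c_n$. Fix $y\ne0$ and $\eta>0$, and put
$b_n=\re(\theta^nzy)$. For those $n$ with $|b_n|\ge\eta$,
\[
\Big|\int_0^1e(c_n(t)y)\,dt\Big|
=\Big|\int_0^1e(tnb_n)\,dt\Big|+o(1)\le\frac1{\pi n\eta}+o(1)
\qquad(n\to\infty).
\]
So $\limsup_N|\int e(\xi y)\,dm_N(\xi)|$ is at most the upper density of the set
$\{n:|b_n|<\eta\}$. If $K_\sigma=\R$, this set is empty for $\eta<|zy|$. If
$K_\sigma=\C$, its density tends to $0$ with $\eta$, because $\theta^n$ is
equidistributed on the circle.
\end{proof}

We also record the standard examples of nonatomic ergodic measures.

\begin{lemma}\label{lem:examples}
Suppose $\rank\uk\ge1$. Then Haar measure on $\hat J$ is ergodic and has trivial
isotropy group. If $K$ is CM, there is also a nonatomic ergodic measure whose
support is a proper subset of $\hat J$.
\end{lemma}

\begin{proof}
The Fourier coefficients of an invariant $L^2$ function are constant on the
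$\uk$-orbits in $J$, and all orbits but $\{0\}$ are infinite. So Haar measure is
ergodic. Its isotropy group is trivial because $\Fix(u)$ is finite for $u\ne1$.

Let $K$ be CM, quadratic over the totally real field $F$. The two fields have
the same number of archimedean places, so $\uf$ has finite index in $\uk$. The
group $M=J/(J\cap F)$ is free abelian of rank $[K:\Q]/2$, so its dual is an
$\uf$-invariant subtorus $S\subset\hat J$ of half the dimension. Since $M$
embeds in the $F$-vector space $K/F$, its nonzero elements have infinite
$\uf$-orbits. As above, the Haar measure $\lambda_S$ of $S$ is ergodic for
$\uf$. Let $\mu$ be the average of the measures $u_*\lambda_S$ over
$u\in\uk/\uf$. It is invariant, nonatomic, and supported on finitely many proper
subtori. For every $\uk$-invariant Borel set $B$ we have
$\mu(B)=\lambda_S(B)\in\{0,1\}$.
\end{proof}

\section{Entropy and equilibrium states}\label{sec:entropy}

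Fix $\beta>2$. An extremal trace of a finite direct sum lives on one summand. So
Theorem \ref{thm:traces}, followed by the bijection of \cite{CDL}, gives a
bijection $\Phi$ onto $\Extr(\mathcal K_\beta)$ from the set of pairs
$(\mu,\chi)$, where $\mu$ is an ergodic measure on some $\hat J_\gamma$ and
$\chi\in\widehat H_\mu$. Let $F_K$ be the set of pairs in which $\mu$ is Haar
measure or the uniform measure on a finite orbit.

\begin{theorem}[{\cite[Theorem 4.11]{LW}}]\label{thm:class}
Suppose $\rank\uk\ge2$.
\begin{enumerate}
\item If $K$ is CM, then $\Phi(F_K)$ is a proper subset of
$\Extr(\mathcal K_\beta)$.
\item If $K$ is not CM and
$\Phi(\mu,\chi)\in\Extr(\mathcal K_\beta)\setminus\Phi(F_K)$, then $\mu$ has
infinite support, and the entropy $h_\mu(u)$ is zero for every $u\in\uk$.
\end{enumerate}
\end{theorem}

Fix any $\sigma\in\Sigma$. A \emph{leaf} is a coset of the subgroup
$q(K_\sigma)$ of $\hat J$; the units permute the leaves. Call a Borel set
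\emph{thin} if it meets every leaf in a countable set. The theorem rests on two
lemmas about thin sets.

\begin{lemma}\label{lem:thin}
Suppose $K$ is not CM and $\rank\uk\ge2$. Every ergodic measure $\mu$ on
$\hat J$ other than Haar measure is carried by a thin set.
\end{lemma}

\begin{proof}
Choose $j\ne0$ with $\hat\mu(j)\ne0$. Use $q$ to identify $\hat J$ with a
half-open fundamental parallelepiped $\Delta$ for $\Lambda$. Write
$V=K_\sigma\times W$, where $W$ is the product of the other factors, and
disintegrate $\mu$ over $W$:
\[
\int f\,d\mu=\int_W\int_{K_\sigma}f(y,v)\,d\mu_v(y)\,d\rho(v).
\]
Let $B$ be the Borel set $\{(y,v)\in\Delta:\mu_v(\{y\})>0\}$. It meets each
slice $K_\sigma\times\{v\}$ in a countable set, and the preimage of a leaf is a
countable union of slices. So $B$ is thin.

For a unit $u$, the number $\langle uj,q(y,v)\rangle$ is $e(\sigma(uj)y)$ times
a factor of modulus one that does not depend on $y$. By invariance and
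Cauchy--Schwarz,
\[
|\hat\mu(j)|^2=|\hat\mu(uj)|^2
\le\int\Big|\int e(\sigma(uj)y)\,d\mu_v(y)\Big|^2d\rho(v).
\]
In other words, the inequality
\[
|\hat\mu(j)|^2\le
\iiint e\big(\xi\,\sigma(j)(y-y')\big)\,d\mu_v(y)\,d\mu_v(y')\,d\rho(v)
\]
holds for $\xi\in\sigma(\uk)$. By continuity it holds on the closure $D$ of this
group. Integrate it against the measure $m_N$ of Proposition \ref{prop:key} and
let $N\to\infty$. By Fubini and dominated convergence, only the diagonal $y=y'$
survives:
\[
0<|\hat\mu(j)|^2\le\int\sum_{y}\mu_v(\{y\})^2\,d\rho(v)\le\mu(B).
\]
The countable union $\bigcup_{u\in\uk}u\cdot B$ is thin, and by ergodicity it has
full measure.
\end{proof}

The second lemma is a case of the familiar principle that atomic conditional
measures on unstable leaves force zero entropy. For a Pisot unit it has a
direct proof.

\begin{lemma}\label{lem:entropy}
Suppose $\rank\uk\ge1$. If an invariant measure $\mu$ is carried by a thin set,
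then $h_\mu(u)=0$ for every $u\in\uk$.
\end{lemma}

\begin{proof}
Let $T$ be the action, on $V$ and on $\hat J$, of the inverse of a Pisot unit at
$\sigma$. There is $\kappa>1$ such that $T^{-1}$ expands $K_\sigma$, and $T$
expands every other factor of $V$, by at least $\kappa$. Choose $r>0$ so that
all nonzero vectors of $\Lambda$ have norm greater than $(1+\|T\|)r$. Let $\cP$
be a finite Borel partition of $\hat J$ whose mesh, the largest diameter of a
cell, is at most $r$.

Suppose $T^kx$ and $T^kx'$ share a cell for each $k$ in an interval $I\subset\Z$
containing $0$. Lift $T^k(x-x')$ to $v_k\in V$ with $\|v_k\|\le r$. For
$k,k+1\in I$ the vector $v_{k+1}-Tv_k$ lies in $\Lambda$, so it vanishes by the
choice of $r$. Hence $\|T^kv_0\|\le r$ for all $k\in I$. Taking $I=[0,\infty)$
and $I=[-n,n]$, we find that
\begin{enumerate}
\item[(a)] each atom of the $\sigma$-algebra $\cA=\bigvee_{k\ge0}T^{-k}\cP$ lies
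in a leaf;
\item[(b)] the partition $\cP_n=\bigvee_{|k|\le n}T^k\cP$ has mesh at most
$r\kappa^{-n}$.
\end{enumerate}

Almost every conditional measure $\mu^{\cA}_x$ is carried by the intersection of
an atom of $\cA$ with the thin set, which is countable by (a). Consequently
$\mu_x^{\cA}(\{x\})>0$ for almost every $x$. Let $g=I_\mu(T\cP\mid\cA)\ge0$ be
the conditional information function, so that $\int g\,d\mu=h_\mu(T,\cP)$. By
the chain rule, for almost every $x$ and all $n$,
\[
\sum_{k=0}^{n-1}g(T^{-k}x)
=I_\mu\Big(\bigvee_{k=1}^nT^k\cP\,\Big|\,\cA\Big)(x)
\le-\log\mu_x^{\cA}(\{x\})<\infty.
\]
Poincar\'e recurrence, applied to the sets $\{g>\eta\}$ with $\eta>0$, now forces
$g=0$ almost everywhere. So $h_\mu(T,\cP)=0$, that is, $H_\mu(\cP_n)=o(n)$.
(In this proof $H_\mu(\cdot)$ denotes Shannon entropy.)

Let $\cQ$ be any finite Borel partition. Then $H_\mu(\cQ\mid\cR)\to0$ as the mesh
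of a finite Borel partition $\cR$ tends to $0$. Indeed, given $0<\eta<1/2$,
choose a compact subset of each cell of $\cQ$, with total measure at least
$1-\eta$. For small mesh each cell of $\cR$ meets at most one of these sets, and
then $H_\mu(\cQ\mid\cR)\le-\eta\log\eta-(1-\eta)\log(1-\eta)+\eta\log|\cQ|$.

Finally, a unit $u$ is $\kappa^s$-Lipschitz for some integer $s\ge1$. By (b),
the partitions $u^k\cP_{(s+1)n}$ with $0\le k<n$ all have mesh at most
$r\kappa^{-n}$. Therefore
\[
H_\mu\Big(\bigvee_{k=0}^{n-1}u^{-k}\cQ\Big)
\le H_\mu(\cP_{(s+1)n})+\sum_{k=0}^{n-1}H_\mu\big(\cQ\mid u^k\cP_{(s+1)n}\big)
=o(n).
\]
Thus $h_\mu(u,\cQ)=0$ for every $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $K$ is CM, Lemma \ref{lem:examples} gives a pair $(\mu,1)$ outside $F_K$, and
(1) follows because $\Phi$ is injective. In (2), the support of $\mu$ is
infinite, since a finitely supported ergodic measure is uniform on one orbit.
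Since $\mu$ is not Haar measure either, Lemmas \ref{lem:thin} and
\ref{lem:entropy} show that every unit has zero entropy.
\end{proof}

\section{Closed invariant sets}\label{sec:closed}

Following Berend \cite{Ber}, we say that the action of $\uk$ on $\hat J$ is
\emph{ID} if every proper closed invariant subset of $\hat J$ is finite.

\begin{theorem}[{\cite[Theorem 4.3]{LW}}]\label{thm:ID}
The action of $\uk$ on $\hat J$ is ID exactly when $\rank\uk\ge2$ and $K$ is not
CM.
\end{theorem}

As in the work of Furstenberg \cite{Fur} and Berend, we begin with sets that
accumulate at a torsion point. The points of any given finite order form a
finite invariant set, so the stabilizer of a torsion point has finite index in
$\uk$.

\begin{lemma}\label{lem:accumulate}
Suppose $K$ is not CM and $\rank\uk\ge2$. Let $Y\subset\hat J$ be closed and
invariant under a finite-index subgroup $\Gamma$ of $\uk$. If $Y$ accumulates at
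a torsion point, then $Y=\hat J$.
\end{lemma}

\begin{proof}
After shrinking $\Gamma$ and translating $Y$, we may assume that the point is
$0$. The closed $\Gamma$-invariant set $q^{-1}(Y)$ then contains nonzero vectors
$v_n\to0$. Passing to a subsequence, we find $\sigma\in\Sigma$ with
$0<|(v_n)_\sigma|<1$ for all $n$. Let $\eps\in\Gamma$ be a Pisot unit at
$\sigma$, and choose $k_n\ge0$ with
$1\le|(\eps^{k_n}v_n)_\sigma|<|\sigma(\eps)|$. The other coordinates of
$\eps^{k_n}v_n$ tend to $0$, so a subsequence converges to a nonzero
$y\in K_\sigma\cap q^{-1}(Y)$.

In the notation of Proposition \ref{prop:key}, it follows that
$q(Dy)\subset Y$. So the image of $m_N$ under $\xi\mapsto q(\xi y)$ is carried by
$Y$. Its Fourier coefficient at $j\ne0$ is $\int e(\xi\sigma(j)y)\,dm_N(\xi)$,
which tends to $0$. These images therefore converge weakly to Haar measure, and
since $Y$ is closed, $Y=\hat J$.
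\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ID}]
Suppose $K$ is not CM and $\rank\uk\ge2$, and let $Y$ be infinite, closed and
invariant. The set $Z_0$ of its accumulation points is nonempty, closed and
invariant. By Lemma \ref{lem:accumulate} it is enough to show that $Z_0$ contains
a torsion point. We assume it does not and follow Boshernitzan's argument for
the circle \cite{Bosh}. Enumerate the torsion points as $t_1,t_2,\dots$ and put
\[
Z_n=\{x\in Z_{n-1}:x+t_n\in Z_{n-1}\}.
\]
Each $Z_n$ is closed and invariant under the finite-index subgroup fixing
$t_1,\dots,t_n$. If $Z_{n-1}$ is nonempty, it is infinite, because a point fixed
by a unit $u\ne1$ lies in the finite group $\Fix(u)$ and so is torsion. The
compact set $Z_{n-1}-Z_{n-1}$ then accumulates at $0$, and by
Lemma \ref{lem:accumulate} it contains $t_n$. Thus every $Z_n$ is nonempty, and
there is a point $x\in\bigcap_nZ_n$. The points $x+t_n$ lie in $Z_0$ and are
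dense in $\hat J$. Hence $0\in Z_0$, a contradiction.

In the remaining cases we exhibit an infinite proper closed invariant set. If
$\uk$ is finite, take $0$ together with the orbits of a sequence of nonzero
points tending to $0$. If $K$ is CM and $\rank\uk\ge1$, take the support of the
second measure in Lemma \ref{lem:examples}. If $\rank\uk=1$, then
$V=K_\sigma\times K_{\sigma'}$; let $\eps$ be a Pisot unit at $\sigma$. Each
factor is contracted by $\eps$ or $\eps^{-1}$, so it meets the discrete invariant
group $\Lambda$ only in $0$. For a nonzero $(y,y')\in\Lambda$, the point
$x=q(y,0)=-q(0,y')$ is therefore nonzero, and $\eps^n\cdot x\to0$ as
$n\to\pm\infty$. Since $\eps$ generates a finite-index subgroup of $\uk$, the
invariant set $\{0\}\cup\uk\cdot x$ is closed and countably infinite.
\end{proof}

\end{document}
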